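\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dutch books against misspecification\\ without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and Lanzani proved that, with finitely many states and contingencies, an agent is safe from Dutch books in objective expected terms exactly when he updates a lexicographic prior with the correct likelihood. We remove both finiteness assumptions. States and contingencies range over arbitrary standard Borel spaces, and we assume no densities, continuity or compactness. The agent avoids every bounded Dutch book if and only if he updates, with the correct likelihood, a well-ordered list of $\sigma$-finite priors that satisfy a no-leakage condition. Improper priors and transfinite lists are both needed. With a Gaussian signal in $\mathbb R^d$, the prior $(1+|s|)^{-a}$ is safe exactly when $a>d-1$, and some misspecifications that are harmless with finitely many states become exploitable.
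\end{abstract}

\section{Introduction}

Models of misspecified learning usually have a continuum of states, and often continuous signals and an infinite horizon. In such a model, which beliefs expose an agent (he) to bets that a bookmaker (she) expects to win whatever the state?

Catonini and Lanzani (2022, henceforth CL) answer this question for finite environments. They call a system of bets a Dutch book if its objective expected payoff is nonpositive in every state and negative in some state. Their main result, Theorem 2, says that three properties coincide: the agent accepts no Dutch book; his beliefs come from a lexicographic prior and the correct likelihood; and his odds ratios, discounted by the likelihood, agree across contingencies. These equivalences fail in infinite environments. Coherent odds no longer protect the agent, since the bookmaker can finance each bet with a later one along an endless chain of states. Conversely, an agent can be safe although no list of probability measures generates his beliefs.

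We give the exact characterization for all standard Borel spaces. The likelihood must still be correct, but the lexicographic prior changes in two ways.

First, its levels may be improper, provided they are \emph{sealed}. This means that the state space can be exhausted by sets of finite prior mass such that the agent's total uncertainty about whether the state lies in the set tends to zero. Every proper prior is sealed, and so are some improper ones.

Second, the list may be infinite, but it must be \emph{well-ordered}. When the signals have densities, a countable list suffices, and every countable length is needed in some example. Without densities the list may have to be uncountable.

The substance of the theorem is that the representation is exact. A separation argument only shows that safe beliefs are approximately Bayesian. We obtain countably additive priors for which Bayes rule holds with equality, and we arrange them in a single list that accounts for every event that can occur in some state.

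We then apply the theorem to Gaussian learning. An agent with a proper prior may misread his signals in a way that leaves all his odds ratios coherent. We determine exactly when he can nevertheless be Dutch-booked.

\paragraph{Related literature}
Bets evaluated under the sampling distribution go back to Buehler (1959) and, for posteriors on finite spaces, to Freedman and Purves (1969). Pierce (1973) and Robinson (1979) relate such bets to Bayes procedures and their limits. On general spaces, Heath and Sudderth (1978) show that avoiding a loss that is \emph{bounded away from zero} is equivalent to updating a finitely additive prior. Lane and Sudderth (1983) obtain a proper prior under compactness and continuity. CL's criterion is more demanding than theirs, since the loss need not be uniform.

The closest infinite results concern common priors and betting, in the tradition of Morris (1994) and Feinberg (2000). For countable type spaces, Hellman (2014) shows that a common prior excludes bounded agreeable bets, that their absence yields an improper common prior, and that an improper common prior alone decides nothing. Lehrer and Samet (2014) characterize the countable case through approximate priors. For general type spaces, Hellman and Pint\'er (2025) characterize the absence of acceptable bets by membership in the weak$^*$ closure of a cone, and argue that no probability distribution can witness it. These notions of bet differ from CL's in which inequalities are strict. Our Lemma \ref{l:approx}(b) is a separation argument of the same kind. To our knowledge, the passage from it to an exact lexicographic representation on general spaces is new.

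Several ingredients are borrowed. Lexicographic priors are due to Blume et al.\ (1991), and well-ordered families of measures appear in van Fraassen (1976) and Spohn (1986). Peeling off layers of contingencies follows the stepwise Bayes method (Brown, 1981). Our leakage is, up to a constant, the Dirichlet form of Eaton (1992) evaluated at indicator functions. The proofs also use level sets as in max-flow min-cut arguments, the rounding of cocycles familiar from ergodic theory, and the second-moment argument of the leftover hash lemma (Impagliazzo et al., 1989).

\section{Framework}

The set $\cS$ of \emph{states} and the set $\cH$ of \emph{contingencies} are standard Borel spaces. All sets and functions are Borel, and subsets of $\cH$ are called \emph{events}. Each state $s$ determines a law $\eta^s$ for the learning path $(h_1,h_2,\dots)$, and each contingency belongs to one date. Payoffs at date $t$ have weight $\delta_t>0$, with $\sum_t\delta_t\le1$. The objective likelihood is
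\[
p(A|s)=\sum_t\delta_t\,\eta^s(h_t\in A).
\]
With a finite horizon, equal weights give CL's model. We use only that $p$ is a Borel kernel with $p(\cH|s)\le1$.

An event $A$ is \textbf{possible} if $p(A|s)>0$ for some $s$. The environment is \textbf{dominated} if all the $p(\cdot|s)$ are absolutely continuous with respect to one $\sigma$-finite measure. We do not assume this. We write $p^A(\cdot|s)=p(\cdot\cap A|s)$. For a measure $\pi$ on $\cS$, we write $\pi\otimes p$ for $\pi(ds)p(dh|s)$ and $\pi p$ for its marginal on $\cH$.

Our running example has the structure of the email game, whose betting properties are studied by Lehrer and Samet (2014).

\begin{example}
A warehouse holds $s\in\{0,1,2,\dots\}$ crates. Omar counts them once, and with probability $1/2$ he counts one crate twice. So $\cH=\cS$ and $p(s|s)=p(s+1|s)=1/2$.\hfill$\triangle$
\end{example}

\section{Belief systems}

A \textbf{belief system} is a Borel probability kernel $\mu(\cdot|h)$ from $\cH$ to $\cS$. For a measure $m$ on $\cH$, we write $m\otimes\mu$ for the measure $m(dh)\mu(ds|h)$ on $\cS\times\cH$, and $m\mu$ for its marginal on $\cS$. A \textbf{prior} is a $\sigma$-finite measure on $\cS$.

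\begin{definition}
A prior $\pi$ \textbf{rationalizes} $\mu$ on an event $A$ if $m=\pi p^A$ is nonzero and $\sigma$-finite, and $\pi\otimes p^A=m\otimes\mu$. It is \textbf{sealed} on $A$ if there are sets $F_n\uparrow\cS$ with $\pi(F_n)<\infty$ whose \textbf{leakage} vanishes:
\[
\ell_A(F_n):=\int_A\mu(F_n|h)\bigl(1-\mu(F_n|h)\bigr)\,\pi p(dh)\longrightarrow0 .
\]
\end{definition}

The first requirement is Bayes rule with the objective likelihood. The second holds for every finite prior, with $F_n=\cS$.

\begin{definition}
A \textbf{lexicographic prior} is a list $(\pi^\xi)_{\xi<\alpha}$ of priors, indexed by an ordinal, each concentrated on a set that is null for all earlier ones.

The belief system $\mu$ is \textbf{completely consistent} if there is a lexicographic prior such that, for every possible event $A$, some level has $\pi^\xi p(A)>0$, and the earliest such level rationalizes $\mu$ on $A$ and is sealed on $A$.

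It is \textbf{eventwise consistent} if, for every possible event $A$, some prior rationalizes $\mu$ on $A$ and is sealed on $A$.
\end{definition}

In a finite environment, complete consistency is CL's notion: normalize the levels and, if necessary, add a last one for the unused states. Eventwise consistency looks much weaker, since it imposes no relation among the priors used for different events.

\begin{example}\label{ex:leak}
Let Omar update positive weights $(\pi_s)$, so that $\mu(h|h)=\pi_h/(\pi_{h-1}+\pi_h)$, with $\pi_{-1}=0$. Up to scale, $\pi$ is the only prior that rationalizes $\mu$ on $\cH$. A set $F$ containing exactly one of $n$ and $n+1$ has leakage
\[
\frac{\pi_n\pi_{n+1}}{2(\pi_n+\pi_{n+1})}
\]
at $h=n+1$. This lies between a quarter and a half of $\min\{\pi_n,\pi_{n+1}\}$. If $\inf_s\pi_s=0$, suitable initial segments show that $\pi$ is sealed. Otherwise every set of finite mass is finite, so nonempty ones have leakage bounded away from zero. Thus $\pi$ is sealed on $\cH$ if and only if $\inf_s\pi_s=0$.\hfill$\triangle$
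\end{example}

\section{Dutch books and Dutch-booking}

A \textbf{system of gambles} is a bounded function $g(s|h)$ on $\cS\times\cH$. Its subjective and objective expectations are
\[
\mu g(h)=\int g(s|h)\,\mu(ds|h),\qquad pg(s)=\int g(s|h)\,p(dh|s).
\]
We use the same notation for functions of one variable. The next definition, including its tie-breaking rule, is CL's.

\begin{definition}
The agent \textbf{accepts} $g$ if, for every $h$, either $\mu g(h)>0$ or $g(\cdot|h)\equiv0$. The system $g$ is a \textbf{Dutch book} if $pg(s)\le0$ for every $s$, with strict inequality for some $s$. The agent \textbf{can be Dutch-booked} if he accepts some Dutch book.
\end{definition}

\begin{example}\label{ex:books}
Suppose that Omar has the flat prior $\pi_s=1$. Let $x_j=2-2^{-j}$, and offer $g(h|h)=x_{2h}$ and $g(h-1|h)=-x_{2h-1}$. He accepts, but $pg(s)=(x_{2s}-x_{2s+1})/2<0$ in every state. Hellman and Pint\'er (2025) use a similar bet.

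Suppose instead that he always trusts his count: $\mu(h|h)=1$. These beliefs come from a list of point masses in which larger states have priority. The list is linearly ordered but not well-ordered. He accepts $g(h|h)=1$, $g(h-1|h)=-2$, and loses $1/2$ in expectation in every state.\hfill$\triangle$
\end{example}

\section{The Dutch-book theorem for complete consistency}

\begin{theorem}\label{t:main}
For any likelihood $p$ and belief system $\mu$ on standard Borel spaces, the following are equivalent:
\begin{enumerate}
\item $\mu$ is eventwise consistent;
\item $\mu$ is completely consistent;
\item the agent cannot be Dutch-booked.
\end{enumerate}
In a dominated environment, the lexicographic prior can be chosen countable.
\end{theorem}

Example \ref{ex:books} shows that neither sealing nor well-ordering can be dropped. The next example shows that the levels cannot be required to be proper, nor the list to be short.

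\begin{example}
By Example \ref{ex:leak}, Omar with weights $(\pi_s)$ is safe if and only if $\inf_s\pi_s=0$. In particular he is safe with $\pi_s=1/(s+1)$, although no proper prior rationalizes his beliefs on $\cH$.

Now let $\cS=\cH=\alpha$ be a countable ordinal. Let state $\xi$ give positive probability exactly to the contingencies $\zeta\le\xi$, and let $\mu(\zeta|\zeta)=1$. The point masses in their natural order witness complete consistency. In any witness, the earliest level that makes $\{\zeta\}$ non-null must charge state $\zeta$ and no larger state. These levels increase strictly with $\zeta$, so the list has length at least $\alpha$.

Finally, let the state $s\in[0,1]$ be revealed and believed. The agent is safe. Each state must be an atom of some level, so uncountably many levels are needed.\hfill$\triangle$
\end{example}

The proof rests on two propositions, which are proved in the Appendix.

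\begin{proposition}\label{p:seal}
If the agent cannot be Dutch-booked, every prior that rationalizes $\mu$ on an event is sealed on that event.
\end{proposition}

Given a family $\cN$ of events, call a measure on $\cH$ \textbf{covered} if it vanishes on every member of $\cN$. Call $\cN$ \textbf{saturated} if, whenever $\pi$ rationalizes $\mu$ on an event $B$ and $\pi p^{\cH\setminus B}$ is covered, $\pi p^B$ is covered too.

\begin{proposition}\label{p:cover}
If the agent cannot be Dutch-booked, a saturated family contains no possible event.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{t:main}.}

$\mathbf{2\Rightarrow1)}$ Use the earliest level with $\pi^\xi p(A)>0$.

$\mathbf{1\Rightarrow3)}$ Suppose that the agent accepts a Dutch book $g$ with $|g|\le C$. The gambles are null outside $A=\{\mu g>0\}$, so $A$ is possible. Take $\pi$, $m$ and $F_n$ for this event, and let $u_n(h)=\mu(F_n|h)$. Since $\pi(F_n)<\infty$, Bayes rule gives
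\[
0\ge\int_{F_n}pg\,d\pi=\int\mu(\one_{F_n}g)\,dm .
\]
Moreover,
\[
|\mu(\one_{F_n}g)-u_n\,\mu g|=|\mu((\one_{F_n}-u_n)g)|\le2Cu_n(1-u_n).
\]
Hence $\int u_n\,\mu g\,dm\le2C\ell_A(F_n)\to0$. As $u_n\uparrow1$, we get $\int\mu g\,dm=0$. This is impossible, since $m\ne0$ is concentrated on $A$.

$\mathbf{3\Rightarrow2)}$ We build the list by transfinite recursion. Let $\cN_\xi$ be the family of events that are null for $\pi^\zeta p$ for all $\zeta<\xi$. If it is saturated, stop. Otherwise, some $\pi$ rationalizes $\mu$ on some $B$, with $\pi p^{\cH\setminus B}$ covered and $\pi p^B$ not covered.

The family $\cN_\xi$ is closed under subevents and countable unions, and $\pi p^B$ is $\sigma$-finite. So there is $A_\xi\in\cN_\xi$, contained in $B$, such that
\[
\pi p(A_\xi)>0\qquad\text{and}\qquad \pi p(A\setminus A_\xi)=0\quad\text{for all }A\in\cN_\xi .
\]
Let $\pi^\xi$ be the restriction of $\pi$ to $\{s:p(A_\xi|s)>0\}$, a set that is null for all earlier levels. For $A\in\cN_\xi$ we have $\pi^\xi\otimes p^A=\pi\otimes p^{A\cap A_\xi}$. Therefore $\pi^\xi$ rationalizes $\mu$ on every event for which it is the earliest level with positive mass. By Proposition \ref{p:seal}, it is sealed on every such event.

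The families $\cN_\xi$ decrease strictly, so the recursion stops at a saturated family. By Proposition \ref{p:cover}, every possible event then has positive mass at some level.

Finally, the measures $\pi^\xi p^{A_\xi}$ are nonzero and pairwise singular. In a dominated environment they are all absolutely continuous with respect to one $\sigma$-finite measure, so there are countably many.\hfill$\blacksquare$

\subsection{Complete coherence in countable environments}

With countably many states and contingencies, the theorem can be stated through odds ratios. As in CL, suppose that $S(h)=\{s:p(h|s)>0\}$ is nonempty and that $\mu(S(h)|h)=1$ for every $h$.

We recall their definitions. If $s,s'\in S(h)$ are not both null under $\mu(\cdot|h)$, their \emph{discounted odds ratio} at $h$ is
\[
\frac{\mu(s|h)\,p(h|s')}{\mu(s'|h)\,p(h|s)}\in[0,\infty].
\]
A \emph{generalized odds ratio} (GOR) between two states is a product of such ratios along a finite chain joining them, in which $0$ and $\infty$ do not both occur. Beliefs are \emph{completely coherent} if all GORs between any two given states agree.

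Put two states in the same \emph{class} if they are equal or have a GOR in $(0,\infty)$. Under complete coherence, each class $C$ carries a prior $\pi_C$, unique up to scale, whose ratios are the GORs. Let $H_C=\{h:\mu(C|h)=1\}$.

\begin{corollary}\label{c:count}
In a countable environment, the agent cannot be Dutch-booked if and only if
\begin{enumerate}
\item[(i)] $\mu$ is completely coherent;
\item[(ii)] no infinite sequence of states has a zero GOR between each term and the next;
\item[(iii)] $\pi_C$ is sealed on $H_C$ whenever $H_C\neq\emptyset$.
\end{enumerate}
\end{corollary}

With finitely many states, (iii) is automatic. Condition (ii) then follows from (i), since a repeated state would have GORs $0$ and $\infty$ with itself. Theorem \ref{t:main} and Corollary \ref{c:count} therefore contain Theorem 2 of CL.

\subsection{Other limits on the stakes}

The uniform bound on gambles is a normalization. Suppose instead that $|g|$ must be at most a multiple of a function $w(s,h)>0$, with $pw$ and $\mu w$ everywhere finite. Set
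\[
p'(dh|s)=\frac{w(s,h)\,p(dh|s)}{1+pw(s)},\qquad
\mu'(ds|h)=\frac{w(s,h)\,\mu(ds|h)}{\mu w(h)} .
\]
Then $g$ is an accepted Dutch book for $(p,\mu)$ if and only if $g/w$ is one for $(p',\mu')$. Also, $\pi$ rationalizes $\mu$ on $A$ if and only if $(1+pw)\pi$ rationalizes $\mu'$ on $A$ under $p'$. So Theorem \ref{t:main} holds for every such limit, with sealing evaluated in $(p',\mu')$. Bayes rule and well-ordering are necessary whatever the limit.

\section{Applications to Gaussian learning}

\begin{proposition}\label{p:gauss}
Let $\cS=\cH=\mathbb R^d$ and $p(\cdot|s)=N(s,I)$.
\begin{enumerate}
\item[(a)] An agent who updates the prior $(1+|s|)^{-a}ds$ cannot be Dutch-booked if and only if $a>d-1$.
\item[(b)] For $d=1$, an agent with beliefs $N(kh+c,v)$, $v>0$, cannot be Dutch-booked if and only if $k=v<1$.
\end{enumerate}
\end{proposition}

\paragraph{Diffuse priors}
The prior in (a) is proper only for $a>d$, so a whole interval of improper priors is safe. The flat prior is unsafe in every dimension, although Heath and Sudderth (1978) show that it avoids uniform losses.

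\paragraph{Misread signals}
Let the agent have the proper prior $N(0,\tau^2)$ and believe that $h\sim N(\theta s,\sigma^2)$. His posterior has
\[
v=(\tau^{-2}+\theta^2/\sigma^2)^{-1},\qquad k=v\theta/\sigma^2 .
\]
By (b), he is safe exactly when $\theta=\sigma^2$ and $\theta+\tau^{-2}>1$.

When $\theta=\sigma^2$, his likelihood is the true one times a function of $s$ and a function of $h$. No comparison of odds ratios detects this error, and with finitely many states it can be absorbed into the prior. On the real line it exposes him to a Dutch book precisely when $\theta\le1-\tau^{-2}$. The loss can be made strict in every state: replace an accepted Dutch book $g$ by $g-\frac12\mu g$, and recall that the $p(\cdot|s)$ are equivalent.

\section{Conclusion}

The Dutch-book argument for using the correct likelihood needs neither finiteness nor densities. Infinite environments add exactly two requirements: the agent's priors must be well-ordered, and each must be sealed. Sealing depends on the limit placed on stakes, while the rest of the representation does not. We have considered only losses in objective expected terms, and have not treated CL's deterministic Dutch books.

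\appendix
\section{Appendix}

We use disintegration of measures on standard Borel spaces and its almost-everywhere uniqueness. We also use the Lusin--Novikov theorem: a Borel set with countable sections has a Borel projection and is a countable union of Borel graphs (Kechris, 1995, Theorem 18.10).

In the first two subsections the agent cannot be Dutch-booked. The same is then true with any $p^A$ in place of $p$, since a Dutch book $g$ for $p^A$ gives the Dutch book $g\one_A$ for $p$. So every lemma also applies to $p^A$.

\subsection{Approximate priors}

For a finite measure $\lambda$ on $\cH$, put
\[
\nu=\lambda\mu,\qquad Q=\lambda\otimes\mu,\qquad P=\nu\otimes p.
\]
Call $\lambda$ \emph{visible} if it vanishes on impossible events, and \emph{closed} if it is visible and $\nu p\ll\lambda$. Call it \emph{reversible} if $P$ and $Q$ are equivalent. A reversible $\lambda$ is equivalent to $\nu p$, hence closed.

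\begin{lemma}\label{l:basic}
(a) If $\lambda$ is visible, then $Q\ll P$.

(b) If $\lambda\ne0$ is closed, no bounded $g$ has $\mu g>0$ $\lambda$-a.e.\ and $pg\le0$ $\nu$-a.e.
\end{lemma}

\noindent\textbf{Proof.} Observe first:
\begin{quote}
$(*)$ If $g$ is accepted and $pg\le0$ everywhere, then $\{\mu g>0\}$ is impossible.
\end{quote}
Otherwise $g-\frac12\mu g$ would be an accepted Dutch book.

(a) Let $P(N)=0$. The states with $p\one_N(s)>0$ form a $\nu$-null set, and deleting them from $N$ does not change $Q(N)$. So assume $p\one_N\equiv0$. Let $A=\{\mu\one_N>0\}$. By $(*)$ applied to $\one_N\one_A$, the event $A$ is impossible. Hence $\lambda(A)=0$ and $Q(N)=0$.

(b) Suppose that $g$ exists. Let $N_0=\{\mu g\le0\}$ and $E_0=\{pg>0\}$, and set
\[
N_{n+1}=N_n\cup\{h:\mu(E_n|h)>0\},\qquad E_{n+1}=E_n\cup\{s:p(N_n|s)>0\}.
\]
Since $\lambda$ is closed, the unions $N$ and $E$ are null for $\lambda$ and $\nu$, respectively. We have $p(N|s)=0$ for $s\notin E$, and $\mu(E|h)=0$ for $h\notin N$. Thus $g'=g\one_{E^c\times N^c}$ is accepted, $pg'\le0$ everywhere, and $\{\mu g'>0\}=N^c$. By $(*)$, $N^c$ is impossible. Then $\lambda=0$, a contradiction.\hfill$\blacksquare$

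\medskip
For visible $\lambda$, write $\rho=dQ/dP$.

\begin{lemma}\label{l:approx}
(a) If $\lambda\ne0$ is closed, some nonzero restriction $\lambda|_B$ is reversible.

(b) If $\lambda$ is reversible and $\varepsilon>0$, there are bounded functions $a>0$ on $\cS$ and $b\ge1$ on $\cH$ with $\int|b\rho-a|\,dP<\varepsilon$.
\end{lemma}

\noindent\textbf{Proof.} Both parts use one construction. Let $g$ be bounded, with $\mu g=0$ $\lambda$-a.e.\ and $pg\le0$ $\nu$-a.e. Set
\[
u=\max\{-pg,0\},\qquad f=\sum_{n\ge0}2^{-n}(p\mu)^nu,\qquad \tilde g=g+f-\tfrac12\mu f .
\]
The function $f$ on $\cS$ is bounded and satisfies $f=u+\frac12p\mu f$. Hence
\[
p\tilde g\le pg+u=0\quad\nu\text{-a.e.},\qquad \mu\tilde g=\tfrac12\mu f\quad\lambda\text{-a.e.}
\]
Let $E=\{f=0\}$ and $B=\{\mu f=0\}$. Then $u=0$ on $E$, and
\begin{equation}\label{e:EB}
Q(E^c\times B)=0,\qquad P(E\times B^c)=0 .
\end{equation}

(a) Take $g=-\one_{\{\rho=0\}}$. Lemma \ref{l:basic}(b), applied to $\tilde g$, gives $\lambda(B)>0$. The measure $\nu'=(\lambda|_B)\mu\le\nu$ is concentrated on $E$. So $\nu'\otimes p\le P$ vanishes on $\{\rho=0\}$ and outside $\cS\times B$. It follows that $\nu'\otimes p\ll\lambda|_B\otimes\mu$. The reverse relation is Lemma \ref{l:basic}(a).

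(b) Suppose not. Then the convex set of all $b\rho-a$ has positive distance from $0$ in $L^1(P)$. By separation, there are a bounded $g_0$ and $\varepsilon'>0$ with
\[
\int b\,\mu g_0\,d\lambda-\int a\,pg_0\,d\nu\ge\varepsilon'\qquad\text{for all such }a,b.
\]
Therefore $\mu g_0\ge0$ $\lambda$-a.e., $pg_0\le0$ $\nu$-a.e., and $\int\mu g_0\,d\lambda>0$.

Apply the construction to $g=g_0-\mu g_0$. As $\nu p$ is equivalent to $\lambda$, we get $\int u\,d\nu\ge\int\mu g_0\,d(\nu p)>0$, so $\nu(E^c)>0$. By reversibility, both sets in \eqref{e:EB} are null for both $P$ and $Q$. Hence $(\lambda|_{B^c})\mu=\nu|_{E^c}$, and $\lambda|_{B^c}$ is nonzero and closed. For this measure, $\tilde g$ contradicts Lemma \ref{l:basic}(b).\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{p:seal}.} Let $J=\pi\otimes p^A=m\otimes\mu$, and work with $p^A$. Choose $0<w\le1$ with $\int w\,dm<\infty$, and let $\lambda=wm$. Then
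\[
Q=wJ,\qquad \nu=(p^Aw)\pi,\qquad P=(p^Aw)J,
\]
so $\lambda$ is reversible. Take $a_n,b_n$ from Lemma \ref{l:approx}(b), and put $u_n=b_nw\ge w$ and $v_n=a_n\,p^Aw$. We may assume that
\[
\int|u_n(h)-v_n(s)|\,dJ<4^{-n},\qquad\text{and we have}\qquad\int v_n\,d\pi<\infty .
\]
Since $|u-v|=\int_0^\infty|\one_{u>t}-\one_{v>t}|\,dt$, there is $t_n\in(0,2^{-n})$ with
\[
J\bigl(\one_{u_n(h)>t_n}\ne\one_{v_n(s)>t_n}\bigr)\le2^{-n}.
\]
Let $F_n=\bigcap_{k\ge n}\{v_k>t_k\}$ and $A_n=\bigcap_{k\ge n}\{u_k>t_k\}$. These sets increase, $\pi(F_n)<\infty$, and $A_n\supseteq\{w\ge2^{-n}\}$. Moreover,
\[
\ell_A(F_n)\le J(F_n^c\times A_n)+J(F_n\times A_n^c)\le2^{1-n}.
\]
The same bound shows that $G=\cS\setminus\bigcup_nF_n$ satisfies $J(G\times\cH)=0$. So we may add to the $F_n$ an increasing sequence of sets of finite mass exhausting $G$, without changing the leakage.\hfill$\blacksquare$

\medskip
The next lemma turns approximate priors into an exact identity, at the cost of an extra label. Let $Z=\mathbb Q^{\mathbb N}$, and write $q\approx q'$ if two sequences differ in finitely many terms. Each equivalence class is countable.

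\begin{lemma}\label{l:label}
Let $\lambda$ be reversible. On the disjoint union of $\cS$ and $\cH$ there are a map $D$ into $Z$ and finite functions $e(q,\cdot)\ge0$, jointly Borel, such that $e(q,x)>0$ exactly when $q\approx D(x)$. For $P$-almost every $(s,h)$, they satisfy $D(s)\approx D(h)$ and
\begin{equation}\label{e:label}
e(q,s)=e(q,h)\,\rho(s,h)\qquad\text{for all }q\in Z .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Lemma \ref{l:approx}(b) gives $a_n$ and $b_n\ge1$ with $a_n/b_n\to\rho$ in $L^1(P)$. Also $0<\rho<\infty$ a.e. After passing to a subsequence, almost every $(s,h)$ satisfies
\[
|\log a_n(s)-\log b_n(h)-\log\rho(s,h)|\le4^{-n}\qquad\text{for all large }n .
\]
Put $a_0=b_0=1$. Define $f_n=\log(a_n/a_{n-1})$ on $\cS$ and $f_n=\log(b_n/b_{n-1})$ on $\cH$. Almost everywhere,
\[
\sum_n\bigl(f_n(s)-f_n(h)\bigr)=\log\rho(s,h),\qquad\sum_n2^n|f_n(s)-f_n(h)|<\infty .
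\]
Let $D_n=2^{-n}\lfloor2^nf_n+\tau_n\rfloor$. If the $\tau_n$ are independent and uniform on $[0,1]$, then $D_n(s)\ne D_n(h)$ has probability at most $2^n|f_n(s)-f_n(h)|$. By Borel--Cantelli and Fubini, some fixed $(\tau_n)$ gives $D(s)\approx D(h)$ for $P$-almost every $(s,h)$.

Set $e(q,x)=\exp\sum_n(f_n(x)-q_n)$ if $q\approx D(x)$, and $e(q,x)=0$ otherwise. The series converges because $|f_n-D_n|\le2^{-n}$, and \eqref{e:label} follows.\hfill$\blacksquare$

\subsection{Proof of Proposition \ref{p:cover}}

Fix a saturated family $\cN$ and a state $s_0$. Let $R=\mu p$, a kernel from $\cH$ to itself. The measure
\[
\lambda=\sum_{t\ge0}2^{-t}p(\cdot|s_0)R^t
\]
is closed. It suffices to show that $\lambda$ is covered.

The idea is as follows. We split $\lambda$ into reversible layers. On a layer, conditioning on the label of Lemma \ref{l:label} yields exact priors. To use saturation, we need the mass that these priors send outside the layer to be covered already, and conditioning may destroy that property. We therefore condition on a random hash of the label. Wherever the contingency does not determine the label up to countably many values, the hash is equivalent to noise and does no harm. The remaining cases are handled by induction.

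\medskip
\noindent\textbf{Step 1: layers.} Define disjoint events $H_\beta$ by transfinite recursion. Let $C_\beta=\cH\setminus\bigcup_{\gamma<\beta}H_\gamma$. If $\lambda(C_\beta)>0$, then $\lambda|_{C_\beta}$ is closed for $p^{C_\beta}$. Lemma \ref{l:approx}(a) gives $H_\beta\subseteq C_\beta$ such that $\lambda_\beta=\lambda|_{H_\beta}$ is nonzero and reversible for $p^{C_\beta}$. As $\lambda$ is finite, countably many layers exhaust it.

Put $\nu_\beta=\lambda_\beta\mu$. Then $\nu_\beta p$ is concentrated on $\bigcup_{\gamma\le\beta}H_\gamma$, and the measures
\[
P_\beta=\nu_\beta\otimes p^{H_\beta},\qquad Q_\beta=\lambda_\beta\otimes\mu
\]
are equivalent. Let $D^\beta$ and $e^\beta$ be given by Lemma \ref{l:label}. Define $D$ on $\cH$ to equal $D^\beta$ on $H_\beta$ and a constant elsewhere.

\medskip
\noindent\textbf{Step 2: records.} A \emph{record} is a tuple $z=(z_1,\dots,z_k)\in Z^k$. We write $z_{\le j}$ for its first $j$ entries. When $\mu$, $p$ or $R$ acts on a measure with additional coordinates, those coordinates stay fixed.

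Let $\iota(\cdot|h)$ be a probability kernel that is concentrated on $\{q:q\approx D(h)\}$ and charges each of its points. Write $M\otimes\iota$ for the result of appending to the record an entry drawn from $\iota(\cdot|h)$. Define finite measures on $Z^k\times\cH$ by
\[
M^0=\lambda,\qquad M^{k+1}=\sum_{t\ge1}2^{-t}(M^k\otimes\iota)R^t .
\]
We have $M^kR\ll M^k$. Hence, for $j\le k$, the marginal of $M^k$ on $(z_{\le j},h)$ is absolutely continuous with respect to $M^j$. The conditional measures of $M^k$ given $z$ are mixtures of the $p(\cdot|s)$, so they are visible.

Write $M^k=\lambda(dh)\kappa^k(dz|h)$, and let
\[
T^k=\{(z,h):\kappa^k(\{z\}|h)>0\}.
\]
Its sections $T^k_h$ are countable. For $k=0$, take $T^0=\cH$. Let $L^k_\beta$ be the restriction of $M^k$ to $T^k\cap(Z^k\times H_\beta)$, so that $L^0_\beta=\lambda_\beta$.

Partition $Z^k\times\cH$ into sets $W^k_0,\dots,W^k_k$: a pair $(z,h)$ belongs to $W^k_j$ if $j$ is the largest index such that $(z_{\le i},h)\in T^i$ for all $i\le j$.

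\medskip
\noindent\textbf{Step 3: hashes.} Fix $j<k$ with $M^k(W^k_j)>0$. Draw $(z,h)$ from the normalized restriction of $M^k$ to $W^k_j$. Draw a second record $z'$ conditionally independently, with the same law given $x=(z_{\le j},h)$.

The law of $(z_{\le j+1},h)$ is absolutely continuous with respect to $M^{j+1}$ and vanishes on $T^{j+1}$. So $z_{\le j+1}$ is nonatomic given $h$. Since $z_{\le j}$ takes countably many values given $h$, the entry $z_{j+1}$ is nonatomic given $x$. Hence $z_{j+1}\ne z'_{j+1}$ almost surely.

There are countably many pairs $(j,k)$. We can therefore choose $N_1<N_2<\cdots$ such that, for each pair and all large $n$, the sequences $z_{j+1}$ and $z'_{j+1}$ agree in their first $N_n$ terms with probability at most $2^{-n^2}$. If $\chi$ is the number of $n$ for which they so agree, then
\begin{equation}\label{e:moment}
\mathbb E\,2^{k\chi}<\infty .
\end{equation}

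The $i$th \emph{key} $K_i$ is a family of independent fair bits $K_i(n,w)$, indexed by $n\ge1$ and $w\in(\mathbb Q^{N_n})^i$. Different keys are independent. The $i$th \emph{hash} of a record $z$ is the binary sequence $c_i$ whose $n$th digit is $K_i(n,w)$, where $w$ lists the first $N_n$ terms of each of $z_1,\dots,z_i$. Put $\omega_i=(K_i,c_i)$. Let $U_i$ be the law under which all bits of $\omega_i$ are independent and fair.

For a measure $M$ on $Z^k\times X$, let $\#M$ be the measure obtained by drawing the keys independently and replacing $z$ with $\omega=(\omega_1,\dots,\omega_k)$. We need two properties.
\begin{enumerate}
\item[(H1)] Two distinct records have the same hashes with probability zero.
\item[(H2)] For $j\le k$ and every layer $\gamma$,
\[
\#\bigl(M^k|_{W^k_j\cap(Z^k\times H_\gamma)}\bigr)\ll\#L^j_\gamma\times U_{j+1}\times\dots\times U_k .
\]
\end{enumerate}
Property (H1) holds because, for all large $n$, the two records use different bits of $K_k$. Property (H2) is immediate for $j=k$.

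For $j<k$, put $r=k-j$ and $U=U_{j+1}\times\dots\times U_k$, and condition on $x$. Let $\phi_n$ be the density, with respect to $U$, of the law of the last $r$ keys together with the first $n$ digits of their hashes. Then
\[
\int\phi_n^2\,dU=2^{rn}\Pr(\text{these $rn$ digits agree for $z$ and $z'$}\mid x)\le\mathbb E[2^{r\chi}\mid x].
\]
The inequality holds because, given $z$ and $z'$, the digits in positions beyond $\chi$ agree independently with probability $1/2$. By \eqref{e:moment}, the martingale $(\phi_n)$ is bounded in $L^2(U)$ for almost every $x$. So the conditional law of $(\omega_{j+1},\dots,\omega_k)$ is absolutely continuous with respect to $U$.

The first $j$ hashes depend only on $x$ and the first $j$ keys, which are independent of everything else. Finally, the law of $x$ on $\{h\in H_\gamma\}$ is absolutely continuous with respect to $L^j_\gamma$. This proves (H2).

\medskip
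\noindent\textbf{Step 4: the induction.} Every measure below has the same null sets as some finite measure. Call a measure on pairs $(\omega,h)$ \emph{covered} if the conditional measures given $\omega$ of an equivalent finite measure are covered for almost every $\omega$. This property passes to absolutely continuous measures and to countable sums. It is preserved when independent coordinates are added to $\omega$. It is also preserved when coordinates of $\omega$ are forgotten, since mixtures of covered measures are covered.

We prove that
\begin{equation}\label{e:claim}
\#L^k_\beta\text{ is covered for all }\beta\text{ and }k,
\end{equation}
by induction on $(\beta,k)$ in lexicographic order. The case $k=0$ says that every $\lambda_\beta$ is covered, which proves the proposition. Fix $(\beta,k)$, assume \eqref{e:claim} for all smaller pairs, and write $L=L^k_\beta$.

\smallskip
\emph{An exact identity.} Disintegrate $L\mu=\nu_\beta(ds)\kappa'(dz|s)$, and let $T'_s$ be the set of atoms of $\kappa'(\cdot|s)$. Applying Lemma \ref{l:basic}(a) to the conditional measures of $L$ given $z$ yields
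\[
L\otimes\mu\ll(L\mu)\otimes p .
\]
The set $\{(z,s,h):z\in T^k_h\setminus T'_s\}$ is null for the right side, because each of its $(s,h)$-sections is countable and contains no atom of $\kappa'(\cdot|s)$. Hence it is null for the left side. This means that
\begin{equation}\label{e:atoms}
T^k_h\subseteq T'_s\qquad\text{for $Q_\beta$-almost every }(s,h).
\end{equation}

Write $y=(z,q)\in Z^{k+1}$, and define
\begin{align*}
\hat\pi&=\nu_\beta(ds)\sum_{z\in T'_s}\ \sum_{q\approx D^\beta(s)}e^\beta(q,s)\,\delta_{(z,q)},\\
\hat m&=\lambda_\beta(dh)\sum_{z\in T^k_h}\ \sum_{q\approx D(h)}e^\beta(q,h)\,\delta_{(z,q)},\\
\hat B&=\{(z,q,h):h\in H_\beta,\ z\in T^k_h,\ q\approx D(h)\}.
\end{align*}
Both measures are $\sigma$-finite, by Lusin--Novikov. Equations \eqref{e:label} and \eqref{e:atoms} give
\begin{equation}\label{e:exact}
(\hat\pi\otimes p)|_{\{(y,h)\in\hat B\}}=\hat m\otimes\mu .
\end{equation}

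\smallskip
\emph{The outgoing mass is covered.} Let $O$ be the restriction of $\hat\pi p$ to the complement of $\hat B$. Since $D^\beta(s)\approx D(h)$ holds $Q_\beta$-a.e., we have $\hat\pi\ll(L\otimes\iota)\mu$. Therefore
\[
O\ll(M^k\otimes\iota)R\ll M^{k+1}.
\]
By Step 1, $O$ is concentrated on layers $\gamma\le\beta$. On $H_\beta$, the relation $q\approx D(h)$ holds $\hat\pi p$-a.e. So on that layer $O$ is concentrated where $(z,h)\notin T^k$, which is inside $\bigcup_{j<k}W^{k+1}_j$.

Thus $O$ is a countable sum of pieces on sets $W^{k+1}_j\cap(Z^{k+1}\times H_\gamma)$, with $\gamma<\beta$, or with $\gamma=\beta$ and $j<k$. By (H2) and the induction hypothesis, $\#O$ is covered.

\smallskip
\emph{Saturation.} Let $B^\#$ be the set of $(\omega,h)$ such that the hashes in $\omega$ are those of some $y$ with $(y,h)\in\hat B$, under the keys in $\omega$. The $h$-sections of $\hat B$ are countable, so $B^\#$ is Borel. By (H1), for every $(y,h)$ and almost all keys, the resulting pair $(\omega,h)$ lies in $B^\#$ exactly when $(y,h)\in\hat B$. Hence \eqref{e:exact} gives
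\[
\bigl((\#\hat\pi)\otimes p\bigr)\big|_{\{(\omega,h)\in B^\#\}}=(\#\hat m)\otimes\mu,\qquad
\bigl((\#\hat\pi)p\bigr)\big|_{(B^\#)^c}=\#O .
\]
Under $\hat\pi$, the record $y$ has countably many possible values given $s$. By (H1), it is almost everywhere a Borel function of $(\omega,s)$. So $\#\hat\pi$ is $\sigma$-finite, and likewise $\#\hat m$.

Disintegrate both with respect to a common finite measure on the space of $\omega$. This gives $\sigma$-finite measures $\pi_\omega$ and $m_\omega$. Let $B_\omega$ be the section of $B^\#$. For almost every $\omega$,
\[
\pi_\omega\otimes p^{B_\omega}=m_\omega\otimes\mu,\qquad\text{and}\qquad\pi_\omega p^{\cH\setminus B_\omega}\text{ is covered}.
\]
Either $m_\omega=0$, or $\pi_\omega$ rationalizes $\mu$ on $B_\omega$ and saturation applies. In both cases $m_\omega$ is covered.

So $\#\hat m$ is covered. Forgetting $\omega_{k+1}$ leaves a measure equivalent to $\#L$. This proves \eqref{e:claim}.\hfill$\blacksquare$

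\subsection{Remaining proofs}

\noindent\textbf{Proof of Corollary \ref{c:count}.} Each $\mu(\cdot|h)$ is concentrated on one class. Under (i), for $h\in H_C$, comparing any state of $C\cap S(h)$ with one in the support of $\mu(\cdot|h)$ gives $\mu(s|h)\propto\pi_C(s)p(h|s)$. So $\pi_C$ rationalizes $\mu$ on $H_C$ whenever $H_C\ne\emptyset$.

Suppose that the agent cannot be Dutch-booked, and take a lexicographic prior from Theorem \ref{t:main}. Let $\xi(s)$ be the level that charges $s$, with $\xi(s)=\alpha$ if there is none. A discounted odds ratio between $s$ and $s'$ equals $0$, $\pi^{\xi(s)}(s)/\pi^{\xi(s)}(s')$ or $\infty$, according as $\xi(s)$ is greater than, equal to or less than $\xi(s')$. The same is then true of every GOR. This gives (i). It also gives (ii), because ordinals cannot decrease forever. Proposition \ref{p:seal} gives (iii).

Conversely, assume (i)--(iii) and let $A\ne\emptyset$. Say that $C$ is below $C'$ if some state of $C$ has a zero GOR with some state of $C'$. In that case every such pair of states does. By (ii), among the classes with $H_C\cap A\ne\emptyset$ there is one, $C$, that is below none of them. If $h\in A$ and $\pi_Cp(h)>0$, then $h\in H_C$. Otherwise a state in $C\cap S(h)$ would have a zero odds ratio with a state in the support of $\mu(\cdot|h)$. So $\pi_C$ rationalizes $\mu$ on $A$, and by (iii) it is sealed on $A$. Thus $\mu$ is eventwise consistent.\hfill$\blacksquare$

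\medskip
\noindent\textbf{Proof of Proposition \ref{p:gauss}.} All the $p(\cdot|s)$ are equivalent. By Theorem \ref{t:main}, the agent is therefore safe exactly when some prior rationalizes $\mu$ on $\cH$ and is sealed on $\cH$. Such a prior satisfies $\mu(ds|h)\propto e^{-|h-s|^2/2}\pi(ds)$ for almost every $h$, so it is unique up to scale. Let $m(h)$ be the density of $\pi p$.

We first give a criterion for $\pi$ not to be sealed. Suppose that the total posterior variance is at most $C^2$ for all $h$. Suppose also that $r^{d-1}m(r\vartheta)\ge c_0>0$ for all $r\ge1$ and all $\vartheta$ in a set $\Theta$ of directions with positive surface measure $|\Theta|$.

Let $F_n\uparrow\cS$ have finite mass, and put $u_n(h)=\mu(F_n|h)$. The gradient of $u_n$ is the posterior covariance of $\one_{F_n}$ and $s$, so $|\nabla u_n|\le C$. For large $n$, $u_n\ge3/4$ on the unit sphere, by Dini's theorem. Since $\int u_nm\,dh=\pi(F_n)<\infty$, the function $u_n$ falls below $1/4$ at some $r>1$ on almost every ray in $\Theta$. On each such ray it lies in $[1/4,3/4]$ on an interval of length at least $1/(2C)$. Hence
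\[
\ell_{\cH}(F_n)\ge\frac{3c_0|\Theta|}{32C},
\]
and $\pi$ is not sealed.

(a) The ratio of the prior densities at $s$ and $h$ lies between $(1+|s-h|)^{-|a|}$ and $(1+|s-h|)^{|a|}$. So the posterior variance is bounded, and $m(h)$ is within constant factors of $(1+|h|)^{-a}$. If $a\le d-1$, the criterion applies.

If $a>d-1$, let $F_n$ be the ball of radius $n$, and let $X\sim N(0,I)$. The leakage is at most the $\pi\otimes p$-measure of the pairs $(s,h)$ with exactly one member in the ball. Thus
\[
\ell_{\cH}(F_n)\le\int\Pr\bigl(|X|\ge\bigl||s|-n\bigr|\bigr)\,\pi(ds)=O(n^{d-1-a})\to0 .
\]

(b) Comparing the coefficients of $sh$ in the log densities shows that a rationalizing prior exists only if $k=v$. In that case it is
\[
\pi(ds)=\exp\Bigl(\frac{s^2}{2}\Bigl(1-\frac1v\Bigr)+\frac{cs}{v}\Bigr)ds .
\]
For $v<1$ it is finite, hence sealed. For $v\ge1$ its density is at least $1$ on a half-line, where $m\ge1/2$. The criterion then applies with $C^2=v$.\hfill$\blacksquare$

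\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blume, L., A. Brandenburger and E. Dekel (1991). Lexicographic probabilities and choice under uncertainty. \emph{Econometrica} 59, 61--79.

Brown, L. D. (1981). A complete class theorem for statistical problems with finite sample spaces. \emph{Ann. Statist.} 9, 1289--1300.

Buehler, R. J. (1959). Some validity criteria for statistical inferences. \emph{Ann. Math. Statist.} 30, 845--863.

Catonini, E. and G. Lanzani (2022). A Dutch-book trap for misspecification. arXiv:2202.10121, revised version.

Eaton, M. L. (1992). A statistical diptych: admissible inferences---recurrence of symmetric Markov chains. \emph{Ann. Statist.} 20, 1147--1179.

Feinberg, Y. (2000). Characterizing common priors in the form of posteriors. \emph{J. Econ. Theory} 91, 127--179.

Freedman, D. and R. Purves (1969). Bayes' method for bookies. \emph{Ann. Math. Statist.} 40, 1177--1186.

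Heath, D. and W. Sudderth (1978). On finitely additive priors, coherence, and extended admissibility. \emph{Ann. Statist.} 6, 333--345.

Hellman, Z. (2014). Countable spaces and common priors. \emph{Int. J. Game Theory} 43, 193--213.

Hellman, Z. and M. Pint\'er (2025). Consistent beliefs without common prior. arXiv:2501.09835.

Impagliazzo, R., L. Levin and M. Luby (1989). Pseudo-random generation from one-way functions. \emph{Proc. 21st STOC}, 12--24.

Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Lane, D. and W. Sudderth (1983). Coherent and continuous inference. \emph{Ann. Statist.} 11, 114--120.

Lehrer, E. and D. Samet (2014). Belief consistency and trade consistency. \emph{Games Econ. Behav.} 83, 165--177.

Morris, S. (1994). Trade with heterogeneous prior beliefs and asymmetric information. \emph{Econometrica} 62, 1327--1347.

Pierce, D. A. (1973). On some difficulties in a frequency theory of inference. \emph{Ann. Statist.} 1, 241--250.

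Robinson, G. K. (1979). Conditional properties of statistical procedures. \emph{Ann. Statist.} 7, 742--755.

Spohn, W. (1986). The representation of Popper measures. \emph{Topoi} 5, 69--74.

van Fraassen, B. (1976). Representation of conditional probabilities. \emph{J. Philos. Logic} 5, 417--430.
\endgroup
\end{document}
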